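\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Quantitative uniqueness by energy estimates]{A real-variable proof of
quantitative uniqueness for $p$-Laplace type equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds at infinity obtained by Guo and Kar
for solutions of
\[
\dive(|\nabla u|^{p-2}\nabla u)+W\cdot(|\nabla u|^{p-2}\nabla u)=0
\quad\text{in }\R^2,
\]
where $1<p<\infty$ and $W\in L^q(\R^2)$ with $q\ge\max\{2,p\}$. The proof rests
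on one energy inequality for the truncations of $\log|\nabla u|$ and on the
choice of one circle. It uses neither quasiconformal mappings nor singular
integrals, and it treats $q=2$ and $q>2$ together. The drift need only be
locally bounded, rather than locally Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns quantitative unique continuation for real solutions of
\begin{equation}\label{eq:main}
\dive(|\nabla u|^{p-2}\nabla u)+W\cdot(|\nabla u|^{p-2}\nabla u)=0,
\qquad 1<p<\infty,
\end{equation}
in the plane. For $W=0$, unique continuation goes back to Alessandrini
\cite{Al}, Bojarski and Iwaniec \cite{BI}, and Manfredi \cite{Ma}. The
quantitative problem is to bound from below the quantity
\[
\mathcal M(R)=\inf_{|z_0|=R}\ \sup_{|z-z_0|<1}|u(z)|
\]
for a normalized entire solution $u$.

Problems of this type originate in a question of Landis on the decay of
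solutions of $\Delta u+Vu=0$. Bourgain and Kenig \cite{BK} showed how to reduce
them, by scaling, to local bounds on the order of vanishing. For
\eqref{eq:main} with $p=2$, lower bounds for $\mathcal M(R)$ were proved by
Kenig, Silvestre and Wang \cite{KSW} when $W$ is bounded, and by Kenig and Wang
\cite{KW} when $W\in L^q$, $q\ge2$. Guo and Kar \cite[Theorem 1.1]{GK} extended
these bounds to all $p$. Our purpose is to give an elementary proof of their
theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\max\{2,p\}\le q\le\infty$. Let $W$ be a locally bounded
real vector field with $\|W\|_{L^q(\R^2)}\le M$, and let
$u\in W^{1,p}_{loc}(\R^2)$ be a weak solution of \eqref{eq:main} satisfying one
of the conditions
\[
\mathrm{(B)}\quad \|u\|_{L^\infty(\R^2)}\le C_0,
\qquad\qquad
\mathrm{(P)}\quad |u(z)|\le|z|^m\ \text{ for }|z|>1,\text{ where }m>0.
\]
Then the following hold for all $R\ge2$.
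\begin{itemize}
\item[(i)] If $q>2$ and $|\nabla u(0)|=1$, then
$\mathcal M(R)\ge e^{-CR^{1-2/q}\log R}$.
\item[(ii)] If $q=2$ and $\|\nabla u\|_{L^p(B_1)}\ge1$, then
$\mathcal M(R)\ge R^{-C}$ under \textup{(B)}, and
$\mathcal M(R)\ge e^{-C(\log R)^2}$ under \textup{(P)}.
\end{itemize}
The constant $C$ depends only on $p,q,M$, and on $C_0$ or $m$ respectively.
\end{theorem}

Part (i) contains the cases $q>\max\{2,p\}$ and $q=p>2$ of \cite{GK}, and part
(ii) is the remaining case $q=2\ge p$. In \cite{GK} the drift is assumed to be
locally Lipschitz, and it is suggested in Section 6 there that local
boundedness should suffice. Theorem~\ref{thm:main} confirms this.

All cases follow from a single estimate of the order of vanishing. We write
$\bar p=\max\{2,p\}$.

\begin{theorem}\label{thm:local}
There are constants $\delta\in(0,1/e)$ and $C>0$, depending only on $p$, with
the following property. Let $u$ be a weak solution of \eqref{eq:main} in a
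neighbourhood of $\overline{B_4}$, with $W$ locally bounded. If $N\ge1$ and
\[
\|W\|_{L^{\bar p}(B_4)}\le N,\qquad \osc_{B_4}u\le1,\qquad
\osc_{B_\delta}u\ge e^{-N},
\]
then $\osc_{B_r}u\ge r^{CN}$ for all $0<r\le\delta$.
\end{theorem}

This also gives the strong unique continuation principle (SUCP) of
\cite[Theorems 1.2 and 1.3]{GK}.

\begin{corollary}\label{cor:sucp}
Let $\Omega\subset\R^2$ be a domain. Let $u\in W^{1,p}_{loc}(\Omega)$ be a weak
solution either of \eqref{eq:main} with $W$ locally bounded, or of
$\dive(\sigma|\nabla u|^{p-2}\nabla u)=0$ with $\sigma$ positive and locally
Lipschitz. If $u-u(z_0)$ vanishes to infinite order at some $z_0\in\Omega$,
then $u$ is constant.
\end{corollary}

The corollary is not new even for bounded drifts. Mercuri \cite{Me1,Me2} has
recently proved the SUCP for a larger class of planar equations, which allows
zeroth order terms.

The proof in \cite{GK} first shows that $|\nabla u|^{(p-2)/2}\nabla u$ belongs
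to $W^{1,2}_{loc}$ and solves a Beltrami equation. It then uses the $L^s$
theory of the Beurling transform, the Stoilow factorization, distortion
estimates for quasiconformal mappings and Hadamard's theorem. The case $q=2$
needs a separate argument based on exponential integrability. The proofs in
\cite{Me1,Me2} also pass through a Beltrami system, to which the
Bers--Nirenberg representation theorem is applied.

We need none of these tools. Away from the critical points of $u$, the function
$\log|\nabla u|$ solves a uniformly elliptic equation in divergence form.
Truncating it from below removes the critical points and gives an energy
inequality, which we use twice in proving Theorem~\ref{thm:local}. The first
use, at height $-4N$, produces a circle on which $\nabla u$ does not vanish and
$\log|\nabla u|$ has variation at most $N$. The second use, inside this circle,
shows that the energy of the truncation at height $-t$ grows only linearly in
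$t$. Theorem~\ref{thm:local} then follows from the Cauchy--Schwarz inequality.
Apart from basic facts on Sobolev spaces, we quote only the standard interior
regularity recalled in Section~\ref{sec:basic}.

The individual ingredients are known, and our contribution is the way they are
combined. For $W=0$, the elliptic system for the modulus and argument of
$\nabla u$ is classical; see the work of Alessandrini \cite{Al} and of
Alessandrini, Lupo and Rosset \cite{ALR}. Energy estimates for the logarithm of
the modulus are standard for quasiregular mappings, and Kangasniemi and Onninen
\cite{KO1,KO2} developed them in the presence of a lower order term. The circle
is chosen as in the Courant--Lebesgue lemma \cite{Co}. The normalization
$|\nabla u(0)|=1$ is handled by De Giorgi's iteration \cite{DG}, and the final
scaling is that of \cite{BK}, as used in \cite{KW,GK}.

Section~\ref{sec:basic} collects standard properties of solutions.
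Theorems~\ref{thm:local} and~\ref{thm:main} are proved in
Section~\ref{sec:quant}, and Corollary~\ref{cor:sucp} in
Section~\ref{sec:sucp}. Section~\ref{sec:remarks} comments on the argument. We
write $B_r(z)$ for the open disc with centre $z$ and radius $r$, and
$B_r=B_r(0)$. Integrals over circles are taken with respect to arc length.
Unless stated otherwise, $C$ denotes a positive constant which depends only on
$p$ and may change at each occurrence.

\section{Basic properties of weak solutions}\label{sec:basic}

Let $\Omega\subset\R^2$ be open and $W\in L^\infty_{loc}(\Omega,\R^2)$. A real
function $u\in W^{1,p}_{loc}(\Omega)$ is a weak solution of \eqref{eq:main} if
\[
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\psi
=\int|\nabla u|^{p-2}(W\cdot\nabla u)\,\psi
\]
for all $\psi\in W^{1,p}(\Omega)$ with compact support. Constant multiples of
solutions are solutions. We use two standard facts, both only qualitatively.
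\begin{itemize}
\item Every weak solution is locally bounded \cite{Se}, and hence belongs to
$C^1(\Omega)$ \cite{DB,To}.
\item On the open set $G=\{\nabla u\ne0\}$ we have $u\in W^{2,2}_{loc}(G)$, so
that \eqref{eq:main} holds a.e.\ in $G$. Indeed, near a point of $G$ the
gradient stays in a closed disc not containing $0$, on which
$\xi\mapsto|\xi|^{p-2}\xi$ is smooth with positive definite derivative, and the
drift term is bounded. Thus the difference quotient argument for uniformly
elliptic equations applies; see \cite[\S8.3.1]{Ev}.
\end{itemize}

We also need the maximum principle and Caccioppoli's inequality, whose usual
proofs we include.

\begin{lemma}\label{lem:basic}
Let $u$ be a weak solution of \eqref{eq:main} in $\Omega$. On each closed disc
$\overline B\subset\Omega$, the maximum and minimum of $u$ are attained on
$\partial B$. Moreover, if $\overline{B_{2r}}\subset\Omega$ and $r\le2$, then
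\begin{equation}\label{eq:cacc}
\|\nabla u\|_{L^1(B_r)}\le Cr^{2-2/p}\|\nabla u\|_{L^p(B_r)}
\le C\big(1+\|W\|_{L^p(B_{2r})}\big)\osc_{B_{2r}}u .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\max_{\partial B}u<k<\max_{\overline B}u$. Test with $f=(u-k)^+$
in $B$, extended by zero. Its gradient vanishes a.e.\ outside
$E=\{z\in B:k<u(z)<\max_{\overline B}u\}$, so the inequalities of H\"older and
Sobolev give
\[
0<\|\nabla f\|_{L^p}\le\|W\|_{L^\infty(B)}\|f\|_{L^p(E)}
\le C(p,B)\|W\|_{L^\infty(B)}|E|^{1/(2p)}\|\nabla f\|_{L^p}.
\]
This is impossible, since $|E|\to0$ as $k\uparrow\max_{\overline B}u$. The same
applies to $-u$.

Next, test with $\eta^p(u-u(0))$, where $\eta\in C_0^\infty(B_{2r})$,
$0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. H\"older's
inequality gives
\[
\|\eta\nabla u\|_{L^p}\le
\big(p\|\nabla\eta\|_{L^p}+\|\eta W\|_{L^p}\big)\osc_{B_{2r}}u .
\]
Since $\|\nabla\eta\|_{L^p}\le Cr^{2/p-1}$ and $r\le2$, we obtain
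\eqref{eq:cacc}.
\end{proof}

\section{Quantitative uniqueness: $q\ge\max\{2,p\}$}\label{sec:quant}

\subsection{Auxiliary results}

For a weak solution $u$ in $\Omega$ and $t\in\R$, set
\[
w=\log|\nabla u|,\qquad h_t=(w+t)^+=\log^+\big(e^t|\nabla u|\big).
\]
The function $h_t$ is continuous and vanishes near $\Omega\setminus G$. Hence
$h_t\in W^{1,2}_{loc}(\Omega)$, and we may take $\nabla h_t=\nabla w$ on
$\{h_t>0\}$ and $\nabla h_t=0$ elsewhere. Since $\log^+y\le\sqrt y$, we have
\begin{equation}\label{eq:log}
h_0^2\le|\nabla u|.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $t\in\R$ and $h=h_t$. For every $\eta\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:E1}
\int\eta^2|\nabla h|^2\le C\int h^2|\nabla\eta|^2+C\int_{\{h>0\}}\eta^2|W|^2 .
\end{equation}
For almost every $\rho$ with $\overline{B_\rho}\subset\Omega$,
\begin{equation}\label{eq:E2}
\int_{B_\rho}|\nabla h|^2\le C\int_{\partial B_\rho}h\,(|\nabla h|+|W|)
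+C\int_{B_\rho}|W|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In $G$ write $\nabla u=e^wn$, with $n=(\cos\theta,\sin\theta)$, and put
$\tau=(-\sin\theta,\cos\theta)$. The angle $\theta$ is defined locally, as a
continuous $W^{1,2}$ function, and $\nabla\theta$ is defined on all of $G$.
Since $\curl n=n\cdot\nabla\theta$ and $\dive n=\tau\cdot\nabla\theta$, the
identity $\curl\nabla u=0$ and equation \eqref{eq:main} read
\[
n\cdot\nabla\theta=\tau\cdot\nabla w,\qquad
-\tau\cdot\nabla\theta=(p-1)\,n\cdot\nabla w+W\cdot n .
\]
Therefore the field $X=(-\theta_y,\theta_x)\in L^2_{loc}(G)$, which is
divergence free in the sense of distributions, equals
\[
X=(n\cdot\nabla\theta)\,\tau-(\tau\cdot\nabla\theta)\,n
=(\tau\cdot\nabla w)\,\tau+(p-1)(n\cdot\nabla w)\,n+(W\cdot n)\,n .
\]
In particular,
\[
|X|\le C(|\nabla w|+|W|),\qquad |\nabla w|^2\le C\,X\cdot\nabla w+C|W|^2 .
\]

Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega$. Then
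$\varphi h$ is a $W^{1,2}$ function with compact support in $G$, so
$\int_G X\cdot\nabla(\varphi h)=0$. The two bounds above now give
\[
\int\varphi|\nabla h|^2\le C\int h\,|\nabla\varphi|\,(|\nabla h|+|W|)
+C\int_{\{h>0\}}\varphi|W|^2 .
\]
For \eqref{eq:E1}, take $\varphi=\eta^2$ and use Young's inequality. For
\eqref{eq:E2}, take $\varphi=\min\{1,(\rho-|z|)^+/\varepsilon\}$ and let
$\varepsilon\to0$, using Lebesgue's differentiation theorem in the radial
variable.
\end{proof}

The next lemma is not used for Theorem~\ref{thm:local}. It serves only to turn
the hypothesis $|\nabla u(0)|=1$ into a lower bound for the oscillation of $u$.

\begin{lemma}\label{lem:point}
Let $q>2$ and $q\ge p$. If $\overline{B_1}\subset\Omega$ and
$\|W\|_{L^q(B_1)}\le M$, then $|\nabla u(0)|\le C(p,q,M)\osc_{B_1}u$.
\end{lemma}

\begin{proof}
Here constants depend on $p,q,M$. We may assume that $\osc_{B_1}u=1$. Put
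$\varepsilon=1-2/q$, and for $k\ge1$ and $j\ge0$ let
\[
g_j=\big(w-(1-2^{-j})k\big)^+,\qquad r_j=\frac{1+2^{-j}}4,\qquad
Y_j=\int_{B_{r_j}}g_j^2 .
\]
By \eqref{eq:log} and \eqref{eq:cacc}, $Y_j\le Y_0\le C$. The set
$E_j=B_{r_j}\cap\{g_{j+1}>0\}$ satisfies $|E_j|\le4^{j+1}k^{-2}Y_j$. Choose
$\eta\in C_0^\infty(B_{r_j})$ with $0\le\eta\le1$, $\eta=1$ on $B_{r_{j+1}}$
and $|\nabla\eta|\le C2^j$. Sobolev's inequality
$\|f\|_{L^2}\le\|\nabla f\|_{L^1}$, H\"older's inequality and \eqref{eq:E1}
give
\[
Y_{j+1}\le|E_j|\int|\nabla(\eta g_{j+1})|^2
\le C|E_j|\big(4^jY_j+|E_j|^\varepsilon\big)
\le Ck^{-2}16^jY_j^{1+\varepsilon}.
\]
Fix $k=k(p,q,M)$ so large that $Ck^{-2}Y_0^\varepsilon\le16^{-1/\varepsilon}$.
By induction $Y_j\le16^{-j/\varepsilon}Y_0\to0$, so $w\le k$ in $B_{1/4}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By H\"older's inequality, the $L^2$ and $L^p$ norms of $W$ on $B_4$ are at most
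$CN$.

\smallskip
\emph{Step 1: choice of a circle.} Let $h=h_{4N}$. Since $h\le4N+h_0$,
inequalities \eqref{eq:log} and \eqref{eq:cacc} give $\int_{B_2}h^2\le CN^2$.
Hence $\int_{B_1}|\nabla h|^2\le CN^2$ by \eqref{eq:E1}. By the Cauchy--Schwarz
inequality, there is $K=K(p)>0$ such that
\[
\int_0^1\Big(\int_{\partial B_\rho}(|\nabla h|+|W|)\Big)^2\frac{d\rho}\rho
\le2\pi\int_{B_1}(|\nabla h|+|W|)^2\le KN^2 .
\]
Define $\delta=e^{-K-1}$. As $\int_\delta^1d\rho/\rho>K$, there is a set
$I\subset(\delta,1)$ of positive measure such that, for $\rho\in I$,
\begin{equation}\label{eq:circle}
\osc_{\partial B_\rho}h\le\int_{\partial B_\rho}(|\nabla h|+|W|)\le N .
\end{equation}
Here we used that $h$ is absolutely continuous on almost every circle. The
maximum principle for $u$ gives
\[
e^{-N}\le\osc_{B_\delta}u\le\osc_{\partial B_\rho}u
\le\pi\max_{\partial B_\rho}|\nabla u| .
\]
Thus $\max_{\partial B_\rho}w>-3N$, that is, $\max_{\partial B_\rho}h>N$.
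Together with \eqref{eq:circle}, this shows that $h>0$ on all of
$\partial B_\rho$ for $\rho\in I$.

\smallskip
\emph{Step 2: the energy of a deeper truncation.} Let $t\ge4N$ and $H=h_t$.
Choose $\rho\in I$ for which \eqref{eq:E2} holds for $H$, and put
$\mu=\max_{\partial B_\rho}H$. Since $h>0$ on $\partial B_\rho$, we have
$H=h+t-4N$ and $\nabla H=\nabla h$ there. Hence
\[
\mu\ge t-3N\ge N,\qquad H\ge\mu-N\ \text{ on }\partial B_\rho,
\]
and \eqref{eq:E2} and \eqref{eq:circle} yield
\begin{equation}\label{eq:linear}
\int_{B_\rho}|\nabla H|^2\le C\mu N+CN^2\le C\mu N .
\end{equation}

\smallskip
\emph{Step 3: passage to small circles.} Let $0<r\le\delta$ and
$\ell=\log(4/r)\ge1$. Denote by $\overline H(s)$ the mean of $H$ on
$\partial B_s$. For $r/4<s<r/2$, integration along rays, the Cauchy--Schwarz
inequality and \eqref{eq:linear} give
\[
\overline H(\rho)-\overline H(s)
\le\frac1{2\pi}\int_{B_\rho\setminus B_s}\frac{|\nabla H|}{|z|}
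\le C\sqrt{\mu N\ell}\le\frac\mu2+CN\ell .
\]
Consequently
\[
\overline H(s)\ge\frac\mu2-N-CN\ell\ge\frac t2-K'N\ell,
\]
where $K'>0$ depends only on $p$, and in particular not on $t$. Now take
$t=(2K'+4)N\ell$, so that $\overline H(s)\ge1$. Since $H\le e^t|\nabla u|$, we
conclude from \eqref{eq:cacc} that
\[
\frac{3\pi}{16}\,r^2e^{-t}\le e^{-t}\int_{B_{r/2}\setminus B_{r/4}}H
\le\int_{B_{r/2}}|\nabla u|\le CN\osc_{B_r}u .
\]
As $e^{-t}=(r/4)^{(2K'+4)N}$, $r<1/e$ and $N\ge1$, this gives
$\osc_{B_r}u\ge r^{CN}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is $c_0=c_0(p,q,M)>0$ with $\osc_{B_2}u\ge c_0$. This follows from
Lemma~\ref{lem:point} in case (i), and from \eqref{eq:cacc} with $r=1$ in case
(ii).

Let $|z_0|=R\ge2$ and $L=2R/\delta$. Then
$B_2\subset B_{\delta L}(z_0)\subset B_{4L}(z_0)\subset B_{5L}$. Put
$S=\osc_{B_{4L}(z_0)}u$, so that $S\ge c_0$. Under (B) we have $S\le2C_0$.
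Under (P) the maximum principle gives $S\le2(5L)^m$.

The function $v(z)=u(z_0+Lz)/S$ solves \eqref{eq:main} with the drift
$W_L(z)=LW(z_0+Lz)$, and
\[
\|W_L\|_{L^{\bar p}(B_4)}\le8\|W_L\|_{L^q(B_4)}\le8ML^{1-2/q},\qquad
\osc_{B_4}v=1,\qquad \osc_{B_\delta}v\ge\frac{c_0}S .
\]
Apply Theorem~\ref{thm:local} to $v$ with
\[
N=1+8ML^{1-2/q}+\log(S/c_0),\qquad r=1/L\le\delta .
\]
We obtain
\[
2\sup_{B_1(z_0)}|u|\ge S\osc_{B_{1/L}}v\ge c_0L^{-CN}.
\]
From now on let $C$ depend on the data listed in the theorem. The last bound
implies $\sup_{B_1(z_0)}|u|\ge e^{-CN\log R}$. Finally,
\[
N\le CR^{1-2/q}\ \text{ under (B)},\qquad
N\le C\big(R^{1-2/q}+\log R\big)\ \text{ under (P)}.
\]
If $q>2$, both bounds are at most $CR^{1-2/q}$, which proves (i). If $q=2$,
they give $N\le C$ and $N\le C\log R$ respectively, which proves (ii).
\end{proof}

\section{SUCP for the drift equation and the weighted equation}\label{sec:sucp}

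\begin{proof}[Proof of Corollary~\ref{cor:sucp}]
Testing the weighted equation with $\psi/\sigma$ shows that its solutions
satisfy \eqref{eq:main} with the locally bounded drift $W=\nabla\sigma/\sigma$.
So it suffices to consider \eqref{eq:main}.

Let $Z$ be the set of points at which $u-u(z_0)$ vanishes to infinite order,
and let $d(z)=\min\{1,\dist(z,\partial\Omega)/5\}$. Suppose that $z\in Z$ and
that $u$ is not constant on $B_{\delta d(z)}(z)$. Then a nonzero multiple of
$u(z+d(z)\,\cdot)$ satisfies the hypotheses of Theorem~\ref{thm:local} for some
finite $N$, which contradicts $z\in Z$. Hence $B_{\delta d(z)}(z)\subset Z$ for
every $z\in Z$. Since $d$ is continuous and positive, $Z$ is open and closed in
$\Omega$. It contains $z_0$, so $Z=\Omega$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:local} has a simple meaning when $p=2$ and $W=0$.
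Then $u_x-iu_y$ is holomorphic, and the flux of $X$ through $\partial B_\rho$
is $2\pi$ times the number of its zeros in $B_\rho$. Step 1 bounds this number
by $N$, and Steps 2 and 3 take the place of Jensen's formula.

The energy estimates in that proof involve the drift only through its $L^2$
norm, which is why $q=2$ needs no separate treatment. The condition $q\ge p$
enters only through Caccioppoli's inequality \eqref{eq:cacc}. Local boundedness
of $W$ is used only for the regularity of $u$ and the maximum principle, and it
does not affect the constants in Theorems~\ref{thm:main} and~\ref{thm:local}.

\end{document}
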